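# The endpoint map near a nice singular curve: a corrected normal form with a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Agrachev and Boarotto (arXiv:1810.12662) states that, near a nice singular curve of a rank-two distribution, the endpoint map is equivalent to $(v,w)\mapsto(\mathrm{He}(v),w)$. As printed, this is false for every such curve: a bilinear term of rank one or two is missing. We give a short, self-contained proof of the theorem with this term restored, in the same spaces and with the same class of coordinate changes. The same proof shows that the printed formula becomes true once two scalar controls are added.

## 1. Statement

### 1.1 Setting

Let $\Delta$ be a smooth rank-two distribution on a manifold $M$ of dimension $m\ge3$. Let $\gamma:[0,1]\to M$ be a horizontal curve from $x_0$ to $y$. As in [AB], we may assume that $\gamma$ has no self-intersections and is an integral curve of $X_1$, where $X_1,X_2$ is a frame of $\Delta$ near $\gamma$. The endpoint map is $F(v)=x(1)$, where
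$$\dot x=(1+v_1)X_1(x)+v_2X_2(x),\qquad x(0)=x_0 .$$
It is smooth near $0$ in $\mathcal B=L^\infty\oplus L^2$. Kernels and neighbourhoods are taken in $\mathcal B$; these are the $(\infty,2)$-neighbourhoods of [AB]. A *local* homeomorphism or diffeomorphism is one between open neighbourhoods of the base points ($0$, or $y\in M$) that preserves them. Integrals without limits are over $[0,1]$.

We assume the following.

- **(H1) Corank one.** $W:=\operatorname{Im}d_0F$ is the kernel of a nonzero covector $\lambda$.
- **(H2) Regularity.** For every $t$, the covector $(e^{(1-t)X_1})^*\lambda$ annihilates $\Delta^2_{\gamma(t)}$ but not $\Delta^3_{\gamma(t)}$. Here $\Delta^i$ is spanned by the brackets of length at most $i$.
- **(H3) $y$ is not conjugate.** Let $\mathrm{He}(v)=\frac12\lambda d_0^2F(v,v)$ on $\ker d_0F$. Put $h(t)=\int_0^tv_2$ and embed the controls in $L^2\oplus\mathbb R\oplus L^2$ by $v\mapsto(v_1,h(1),h)$. The continuous extension of $\mathrm{He}$ to the closure of $\ker d_0F$ has null space $\{(v_1,0,0):\int v_1=0\}$.

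The factor $\frac12$ is immaterial. In [AB], $\gamma$ is called *rank-two-nice* if (H1)–(H3) hold and $\gamma$ is strictly singular. The last condition says that $v\mapsto\int v_1$ is not of the form $\xi\, d_0F$ for a covector $\xi$. Our theorems do not need it.

### 1.2 The printed statement and a counterexample

Theorem 2 of [AB] asserts that, for a rank-two-nice curve, there are a local homeomorphism $\mu:\ker d_0F\times W\to\mathcal B$ and a local diffeomorphism $\psi:M\to\mathbb R\times W$ with
$$\psi\circ F\circ\mu(v,w)=(\mathrm{He}(v),\,w).\tag{$*$}$$

Consider this variant of an example of Liu and Sussmann [LS] on $\mathbb R^3$:
$$X_1=(1+x_2)\partial_1+x_2^2\,\partial_3,\qquad X_2=\partial_2,\qquad\gamma(t)=(t,0,0).$$
Then
$$F(v)=\Big(\int(1+v_1)(1+h),\ h(1),\ \int(1+v_1)h^2\Big).$$
Hence $d_0F(v)=(\int v_1+\int h,\ h(1),\ 0)$, $\lambda=dx_3$ and $\mathrm{He}(v)=\int h^2$. Also $[X_2,X_1]=\partial_1+2x_2\partial_3$ and $[X_2,[X_2,X_1]]=2\partial_3$. These formulas show that $\Delta$ is bracket generating and $\gamma$ is rank-two-nice.

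Suppose $(*)$ holds. Since $\mathrm{He}\ge0$, each $\mu(0,w)$ is a local minimum of the first component of $\psi\circ F$. So the critical values of $F$ contain the surface $w\mapsto\psi^{-1}(0,w)$.

On the other hand, let $\xi\,d_vF=0$ with $\xi\neq0$. Varying $v_1$ gives $\xi_1(1+h)+\xi_3h^2\equiv0$, and $t=0$ gives $\xi_1=0$. Then $\xi_3\ne0$, because $v\mapsto h(1)$ has no critical point. Thus $h\equiv0$, and all critical values lie on the $x_1$-axis. This is a contradiction.

So $(*)$ cannot be proved as printed. We prove the following instead.

### 1.3 Results

Put $r=1$ if $[X_1,X_2](x_0)\in\Delta_{x_0}$, and $r=2$ otherwise. For $(v,j_0,j_1)\in\mathcal B\oplus\mathbb R^2$, let $\hat F(v,j_0,j_1)$ be the point reached from $x_0$ by following $X_2$ for time $j_0$, then applying the control $v$, then following $X_2$ for time $j_1$.

**Theorem 1.** *Assume* (H1)–(H3).

**(a)** *There are a local homeomorphism $\mu:\ker d_0F\times W\to\mathcal B$, a local diffeomorphism $\psi:M\to\mathbb R\times W$, and a continuous bilinear form $B$ of rank $r$ on $\ker d_0F\times W$, such that*
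$$\psi\circ F\circ\mu(v,w)=\big(\mathrm{He}(v)+B(v,w),\ w\big).$$

**(b)** *The statement $(*)$ holds, with no extra term, for $\hat F$ and its Hessian.*

Thus $F$ is equivalent to a linear map plus a quadratic form, as the abstract of [AB] announces. Formula $(*)$ holds for all $w$ in a subspace of codimension $r$. Taking $w=0$ identifies $F^{-1}(y)$ near $\gamma$ with the cone $\{\mathrm{He}=0\}$, which is the geometric conclusion drawn in [AB, §1.4].

The correction is as small as possible.

**Theorem 2.** *Assume* (H1)–(H3). *Let $\mu$ be a local homeomorphism and $\psi$ a local diffeomorphism with $\psi\circ F\circ\mu(v,w)=(\phi(v,w),w)$. Suppose $\phi(v,w)=\mathrm{He}(v)$ whenever $w$ lies in a subspace $W'\subset W$. Then $\operatorname{codim}W'\ge r$. In particular, $(*)$ fails for every rank-two-nice curve.*

Sections 2 and 3 contain the whole proof of Theorem 1. Theorem 2 is proved in Section 4.

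### 1.4 Previous work, and what is simpler

Rigidity of regular singular curves is due to Bryant and Hsu [BH] and to Agrachev and Sarychev [AS]. Boarotto [Bo] recently proved separation estimates and rigidity for short arcs in any rank. These results do not give a normal form.

The only argument for a normal form that I know is that of Agrachev and Boarotto. All my comments concern the October 2018 preprint [AB]. The abstract of the journal version [AB′] says that $F$ is "essentially" a linear map plus a quadratic form. I have not seen the theorem as stated there and make no claim about it.

The argument of [AB] has four main parts:

1. an explicit computation of the Hessian by chronological calculus;
2. a spectral analysis of the Hessian, using Sarychev's index theorem;
3. a simultaneous deformation of source and target on the $L^2$ completion;
4. a return from the completion to $H^1$, using Sarychev's theorem on Urysohn integral equations.

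The term $B$ is lost in the last part. That step checks that $H^1$ regularity is preserved. However, a point $(v_1,c,h)$ of the completion is a control only if, in addition, $h(0)=0$ and $h(1)=c$.

We keep two preliminary substitutions from [AB]: a change of time and Goh's transformation [G]. The four parts above are replaced by one Morse lemma for a scalar function, applied directly in $H^1$. Its weak-norm estimates all follow from a two-line lemma, and its flow preserves the two boundary conditions by construction. Only the leading coefficient of the Hessian is computed.

We use without proof only textbook facts: calculus and ordinary differential equations in Banach spaces, the Fredholm index, compactness of $H^1\subset L^2$, and smoothness on $H^1(0,1)$ of substitution into a smooth function.

Lemma 3 is due to Krein and Lax; see [L]. Lemma 4 uses the path method of Moser and Palais [P], with a vector field of the kind used by Kuiper and Kuo [K]. Gradients with respect to a weak inner product appear in the Morse lemmas of Tromba and of Golubitsky and Marsden; see [GM].

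## 2. A Morse lemma that preserves boundary conditions

Let $(K,\|\cdot\|)$ be a Banach space with an inner product $\langle\cdot,\cdot\rangle$ whose norm satisfies $|k|\le\|k\|$. Topology, smoothness and operator norms refer to $\|\cdot\|$ unless stated otherwise. Symmetry, orthogonality and gradients refer to $\langle\cdot,\cdot\rangle$. A function $g$ has a *smooth gradient* if $dg=\langle\nabla g,\cdot\rangle$ for a smooth $K$-valued map $\nabla g$. The derivative of $\nabla g$ is then symmetric.

**Lemma 3.** *A bounded symmetric operator $A$ on $K$ satisfies $|Ak|\le\|A\|\,|k|$.*

*Proof.* Let $|k|=1$. Then $|Ak|^2=\langle A^2k,k\rangle\le|A^2k|$. Iterating gives $|Ak|^{2^n}\le|A^{2^n}k|\le\|A\|^{2^n}\|k\|$. Take $2^n$-th roots and let $n\to\infty$. ∎

**Lemma 4.** *Let $K_0\subset K$ be a closed subspace. Suppose there is a smooth, possibly nonlinear, map $T:K\setminus\{0\}\to K_0$ with*
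$$|T(k)-k|\le\tfrac12|k|,\qquad\|T(k)\|\le C\|k\|.\tag1$$
*Let $g(k,w)$ be smooth near $0\in K\times W$, with a gradient $\nabla g$ in $k$ that is smooth in $(k,w)$. Assume $g(0,w)=0$, $\nabla g(0,w)=0$, and that $A=\partial_k\nabla g(0,0)$ is invertible. Put $Q(k)=\frac12\langle Ak,k\rangle$.*

*Then there is a local homeomorphism $(k,w)\mapsto(\Phi(k,w),w)$ with*
$$g(\Phi(k,w),w)=Q(k),\qquad\Phi(k,w)-k\in K_0 .$$

*Proof.* Put $R=g-Q$. Choose $0<\varepsilon\le\frac16$ with $4\varepsilon C\|A\|\le\frac12$.

The symmetric operator $\partial_k\nabla R$ tends to $0$ as $(k,w)\to0$. Lemma 3 and integration along the segment $[0,k]$ give $|\nabla R|=o(|k|)$ and $R=o(|k|^2)$ as $(k,w)\to0$. Lemma 3 also gives $|k|\le\|A^{-1}\|\,|Ak|$. So there is $b>0$ such that, for $\|k\|<b$ and $|w|<b$,
$$|\nabla R|\le\varepsilon|Ak|,\qquad|R|\le\varepsilon|Ak|^2 .$$

Let $g_t=Q+tR$ for $t\in[0,1]$. For $k\ne0$, (1) gives
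$$\langle\nabla g_t,T(Ak)\rangle\ge\big(\tfrac12-\tfrac32\varepsilon\big)|Ak|^2\ge\tfrac14|Ak|^2 .$$
Therefore the vector field
$$\Xi_t=-\frac{R}{\langle\nabla g_t,T(Ak)\rangle}\;T(Ak)$$
is smooth for $k\neq0$, takes values in $K_0$, and satisfies $\|\Xi_t\|\le\frac12\|k\|$.

By Gronwall's inequality, $\|k\|$ changes by a factor of at most $e^{1/2}<2$ along a trajectory, in either time direction. So trajectories starting in $0<\|k\|<b/2$, at time $0$ or at time $1$, exist on all of $[0,1]$. The flow maps from time $0$ to $1$ and from $1$ to $0$ extend to $k=0$ by the value $0$, continuously in $(k,w)$. They are inverse to each other near the origin.

Let $\Phi$ be the first of these maps. Along trajectories, $\frac d{dt}g_t=R+\langle\nabla g_t,\Xi_t\rangle=0$, so $g(\Phi(k,w),w)=Q(k)$. Finally, $\Phi(k,w)-k=\int\Xi_t\,dt\in K_0$. ∎

## 3. Proof of Theorem 1

Take flow-box coordinates along the embedded arc $\gamma$, so that $X_1$ is a constant field. After an affine change, the coordinates lie in $\mathbb R\times W$, the point $y$ is $0$, and $\lambda$ is the first coordinate.

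### Step 1. Make $v_1$ constant

Write $v_1=a+\zeta$ with $a=\int v_1$. Let $Z$ be the space of controls $(\zeta,0)$ with $\int\zeta=0$. For $\|v_1\|_\infty<\frac12$ put
$$\tau(t)=\int_0^t\frac{1+v_1}{1+a},\qquad\rho(v_1,v_2,j_0,j_1)=\big(v_1,\ \dot\tau\cdot(v_2\circ\tau),\ j_0,\ j_1\big).$$
If $x$ is a trajectory for $(a,v_2)$, then $x\circ\tau$ is a trajectory for $(v_1,\dot\tau\cdot(v_2\circ\tau))$. Hence
$$\hat F\circ\rho\,(v_1,v_2,j_0,j_1)=\hat F(a,v_2,j_0,j_1).\tag2$$

The map $\rho$ is a homeomorphism, with inverse given by $v_2\mapsto(v_2/\dot\tau)\circ\tau^{-1}$. Indeed, $\dot\tau$, $\tau$ and $\tau^{-1}$ depend continuously on $v_1$ in the sup norm, and $\frac13\le\dot\tau\le3$. So composition with $\tau^{\pm1}$ is uniformly bounded on $L^2$. It is continuous in $v_1$ when applied to a continuous function, and therefore jointly continuous by density.

Since $X_1$ is constant, the differential at a small $\zeta\in Z$ is
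$$d_\zeta\hat F(v,j_0,j_1)=j_0X_2(x_0)+j_1X_2(y)+\int\big(v_1X_1+v_2\,X_2(\gamma\circ\tau)\big),$$
where $\tau$ is the time change of $\zeta$. At $\zeta=0$ this shows that $W$ is spanned by $X_1$ and the vectors $X_2(\gamma(t))$, that $\operatorname{Im}d_0\hat F=W$, and that $Z\subset\ker d_0F$. It follows that $\lambda d_\zeta\hat F=0$ for all small $\zeta$. Differentiating in $\zeta$ gives
$$\lambda d_0^2\hat F(\zeta,\cdot)=0\qquad(\zeta\in Z).\tag3$$

Now differentiate $\lambda X_2(\gamma(t))=0$ twice in $t$. This shows that $\lambda$ annihilates $[X_1,X_2]$ and $[X_1,[X_1,X_2]]$ along $\gamma$. By (H2),
$$\ell(t):=\lambda\,[X_2,[X_2,X_1]](\gamma(t))\ne0\qquad\text{for all }t.$$

### Step 2. Compute the gradient

Let $E=\mathbb R^2\oplus H^1(0,1)$, with elements $u=(a,c,h)$ and norms
$$|u|^2=a^2+c^2+\int h^2,\qquad\|u\|^2=|u|^2+\int\dot h^2 .$$
Define
$$ju=(j_0,j_1)=(h(0),\ c-h(1)),\qquad E_0=\ker j .$$
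Identify $u$ with $(a,\dot h,j_0,j_1)$. Then $\mathcal B\oplus\mathbb R^2=Z\oplus E$ and $\mathcal B=Z\oplus E_0$. Put $G=\hat F|_E$.

Let $Y(\cdot,s)=(e^{-sX_2})_*X_1$. Writing partial derivatives as subscripts, we have $Y_s=[X_2,Y]$. The substitution $x(t)=e^{h(t)X_2}(z(t))$ gives
$$G(u)=e^{cX_2}(z(1)),\qquad\dot z=(1+a)Y(z,h),\qquad z(0)=x_0 .$$
For a covector $\xi$, let $p$ solve the adjoint equation
$$\dot p=-(1+a)\,p\,Y_z(z,h),\qquad p(1)=\xi\circ d_{z(1)}e^{cX_2}.$$
A variation of $u$ satisfies $\frac d{dt}(p\,\delta z)=pY\,\delta a+(1+a)\,pY_s\,\delta h$. Hence
$$\nabla(\xi G)(u)=\Big(\int pY(z,h),\ \ p(1)X_2(z(1)),\ \ (1+a)\,pY_s(z,h)\Big).\tag4$$
The curves $z,p\in C^1$ depend smoothly on $u$. So (4) is a smooth gradient with values in $E$.

For $\xi=\lambda$ and $u=0$ we have $z=\gamma$, $p\equiv\lambda$ and $pY_{ss}=\ell$. The variations $\delta z,\delta p$ solve linear equations whose boundary data and $L^2$ forcing terms are bounded by $C|\delta u|$. Their $H^1$ norms are therefore at most $C|\delta u|$. Differentiating (4) gives
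$$L:=d_0\nabla(\lambda G)=D+N,\qquad D(a,c,h)=(a,c,\ell h),\qquad\|Nu\|\le C|u|.\tag5$$
The operator $D$ is invertible on $E$. The operator $N$ is compact because $H^1\subset L^2$ is compact. So $L$ is Fredholm of index $0$.

Put $K=\ker d_0G$ and $K_0=K\cap E_0$. Then $\ker d_0\hat F=Z\oplus K$ and $\ker d_0F=Z\oplus K_0$. By (3), the Hessians of both $\hat F$ and $F$ are given by
$$\mathrm{He}(\zeta+k)=Q(k):=\tfrac12\langle Lk,k\rangle.\tag6$$

### Step 3. Construct $T$

Since $d_0G(E_0)=W$, the space $K$ has a finite-dimensional complement inside $E_0$. Let $\pi:E\to K$ be the projection along it. Then $j\pi=j$. By (4), $d_0G$ is bounded for both norms, and hence so is $\pi$.

Fix a smooth function $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. Let $0<\varepsilon\le1$. For $k\in K\setminus\{0\}$ with $jk=(j_0,j_1)$, put
$$\theta=\varepsilon\frac{|k|}{\|k\|},\qquad\beta(k)=\Big(0,\ 0,\ j_0\,\chi\big(\tfrac t\theta\big)-j_1\,\chi\big(\tfrac{1-t}\theta\big)\Big),\qquad T(k)=k-\pi\beta(k).$$
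The map $T$ is smooth. It takes values in $K_0$, because $j\beta(k)=jk$.

The inequality $\max h^2\le\int h^2+2\int|h\dot h|$ gives $|jk|^2\le C|k|\,\|k\|$. Hence, with constants independent of $\varepsilon$,
$$|\beta(k)|\le C|jk|\,\theta^{1/2}\le C'\varepsilon^{1/2}|k|,\qquad\|\beta(k)\|\le C|jk|\,\theta^{-1/2}\le C'\varepsilon^{-1/2}\|k\| .$$
So (1) holds for a small fixed $\varepsilon$. Letting $\varepsilon\to0$ also shows that $K_0$ is $|\cdot|$-dense in $K$.

### Step 4. Apply the Morse lemma

Write $G=(G^0,G^W)$, where $G^0=\lambda G$ and $G^W=(G^1,\dots,G^{m-1})$. The space $K$ is the orthogonal complement in $E$ of the vectors $\nabla G^i(0)\in E$, $i\ge1$. So the orthogonal projection $P:E\to K$ exists and is bounded.

The map $u\mapsto(\pi u,G^W(u))$ is a local diffeomorphism $E\to K\times W$. Let $\kappa$ be its inverse and put $f=G^0\circ\kappa$. Then
$$G\circ\kappa(k,w)=(f(k,w),w),\qquad j\kappa(k,w)=jk .$$
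Differentiating $G^0(u)=f(\pi u,G^W(u))$ along $K$ shows that $f$ has a smooth gradient in $k$:
$$\nabla f=P\Big(\nabla G^0\circ\kappa-\sum_{i\ge1}f_{w_i}\,\nabla G^i\circ\kappa\Big).$$
At the origin, $df=0$ and $P\nabla G^i(0)=0$. Therefore $A:=\partial_k\nabla f(0,0)=PL|_K$, and $Q(k)=\frac12\langle Ak,k\rangle$.

*The operator $A$ is invertible.* The inclusion $K\to E$ and the projection $P$ have opposite indices, so $A$ is Fredholm of index $0$. Suppose $Ak=0$, with $k=(a,c,h)$. By Step 3, $k$ lies in the closure that appears in (H3). By (6), the extended Hessian pairs $k$ with any $\zeta+k'\in Z\oplus K_0$ to give $\frac12\langle Ak,k'\rangle=0$. So $k$ is in its null space. By (H3), $c=0$, $h=0$, and the constant $a$ has mean zero. Thus $k=0$.

By the implicit function theorem, the equation $\nabla f(k,w)=0$ has a unique small solution $k=k^*(w)$, smooth in $w$. Put
$$f^*(w)=f(k^*(w),w),\qquad\sigma(w)=jk^*(w).$$
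Apply Lemma 4 to $g(k,w)=f(k^*(w)+k,w)-f^*(w)$. The map $\Theta(k,w)=\kappa\big(k^*(w)+\Phi(k,w),\,w\big)$ is a local homeomorphism $K\times W\to E$, and
$$G\circ\Theta(k,w)=\big(Q(k)+f^*(w),\ w\big),\qquad j\Theta(k,w)=jk+\sigma(w).\tag7$$

Take $\mu(\zeta+k,w)=\rho(\zeta+\Theta(k,w))$ and $\psi(s,w)=(s-f^*(w),w)$. By (2), (6) and (7), **this proves (b).**

To obtain (a) we must restrict to $j=0$. For this we need the rank of $\sigma$.

### Step 5. Near $0$, $\sigma$ is a submersion into an $r$-dimensional subspace of $\mathbb R^2$

The critical points of $G$ near $0$ form the manifold $\mathcal C=\{\kappa(k^*(w),w)\}$, and $\sigma$ is $j|_{\mathcal C}$ in the coordinate $w$. At such a point, the covector $\xi=(1,-f_w)$ annihilates $dG$ and is close to $\lambda$.

The equations for $z$ and $p$ give $\frac d{dt}(pY)=pY_s\,\dot h$ and $\frac d{dt}(pX_2(z))=-(1+a)\,pY_s$. So, by (4), $\xi\,d_uG=0$ if and only if
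$$pY_s(z,h)\equiv0,\qquad p(0)Y(x_0,h(0))=0,\qquad p(0)X_2(x_0)=0.\tag8$$

Changing $c$ composes $G$ with a diffeomorphism. So $\mathcal C$ contains the points $(0,c,0)$, where $j=(0,c)$. It remains to show that $h(0)$ vanishes on $\mathcal C$ if $r=1$, and has nonzero differential on $T_0\mathcal C$ if $r=2$.

*Case $r=1$.* Choose $\alpha$ with $([X_2,X_1]-\alpha X_1)(x_0)\in\mathbb RX_2(x_0)$. At a point of $\mathcal C$, (8) shows that the function
$$s\mapsto p(0)\,(Y_s-\alpha Y)(x_0,s)$$
vanishes at $s=0$ and at $s=h(0)$. For small $s$ its derivative is close to $\ell(0)\neq0$. Hence $h(0)=0$.

*Case $r=2$.* The vectors $X_2(x_0)$, $Y(x_0,s)$, $Y_s(x_0,s)$ are independent for small $s$. So they are annihilated by a covector $p^s$ that depends smoothly on $s$, with $p^0=\lambda$.

Since $\ell\neq0$, the equation $pY_s(z,h)=0$ has a unique small solution $h=H(z,p)$, smooth near $\gamma([0,1])\times\{\lambda\}$. Solve the equations for $z$ and $p$ with $a=c=0$, $h=H(z,p)$ and initial value $(x_0,p^s)$. For $s=0$ the solution is $(\gamma,\lambda)$, so for small $s$ it exists on $[0,1]$. It has $h(0)=s$ by uniqueness, and it satisfies (8). This gives a smooth curve in $\mathcal C$ through $0$ along which $h(0)=s$.

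### Step 6. Restrict to $j=0$

By Step 5, there is a local diffeomorphism $\omega$ of $W$ such that $\sigma\circ\omega$ is linear of rank $r$. Since $j(K)=j(E)=\mathbb R^2$, there is a linear map $S:W\to K$ of rank $r$ with $jS=-\sigma\circ\omega$.

Put $\Theta'(k,w)=\Theta(k+Sw,\omega(w))$. By (7), $j\Theta'(k,w)=jk$. So $\Theta'$ restricts to a local homeomorphism $K_0\times W\to E_0$. Also by (7),
$$G\circ\Theta'(k,w)=\big(Q(k)+\langle k,ASw\rangle+Q(Sw)+f^*(\omega(w)),\ \omega(w)\big).$$
For $\zeta+k\in Z\oplus K_0=\ker d_0F$, define
$$\mu(\zeta+k,w)=\rho\big(\zeta+\Theta'(k,w)\big),\qquad B(\zeta+k,w)=\langle k,ASw\rangle,$$
$$\psi^{-1}(s,w)=\big(s+Q(Sw)+f^*(\omega(w)),\ \omega(w)\big).$$
By (2) and (6), $\psi\circ F\circ\mu(v,w)=(\mathrm{He}(v)+B(v,w),w)$. The form $B$ has the same rank $r$ as $S$, because $A$ is injective and $K_0$ is $|\cdot|$-dense in $K$. **This proves (a).** ∎

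## 4. Proof of Theorem 2

We compare two descriptions of the critical values, as in the counterexample.

**The critical values coming from small controls lie in a submanifold of dimension $m-1-r$.**

Let $v=\rho(\zeta+u)$, with $u\in E_0$, be a small critical point of $F$. Fix its time change $\tau$. The affine isomorphism
$$v'\mapsto\big(\dot\tau\cdot(1+v_1'\circ\tau)-1,\ \dot\tau\cdot(v_2'\circ\tau)\big)$$
of $\mathcal B$ preserves $F$ and sends $u$ to $v$. So $\xi\,d_uG$ vanishes on $E_0$ for some $\xi\ne0$. By Step 3, $E_0$ is $|\cdot|$-dense in $E$, so by (4) it vanishes on $E$. Thus $u\in\mathcal C\cap E_0$, and
$$F(v)=G(u)\in\{(f^*(w),w):\sigma(w)=0\}.$$
By Step 5, this set is a submanifold of dimension $m-1-r$.

**For small $w\in W'$, the control $\mu(0,w)$ is critical.**

Changing the sign of $\lambda$ and of the first component of $\psi$ if necessary, assume $\ell>0$. On the $|\cdot|$-completion of $E$, the operator $D$ in (5) is coercive and $N$ is compact. So $\mathrm{He}$ has finite negative index.

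Let $V\subset\ker d_0F$ be a negative definite subspace of maximal dimension, and let $n$ be the $\mathrm{He}$-orthogonal projection onto $V$. By maximality, $\mathrm{He}\ge0$ on $\ker n$.

Suppose $F$ is a submersion at $\mu(0,w)$. Then this point has a small neighbourhood $U$ such that $F(U)$ is open and the fibres of $F:U\to F(U)$ are contractible. So, for small $\varepsilon>0$, the set
$$\Sigma=\{v:\ (v,w)\in\mu^{-1}(U),\ \mathrm{He}(v)=-\varepsilon\}$$
is nonempty and contractible.

The projection $n$ does not vanish on $\Sigma$, so $V\neq0$. For small $\varepsilon$, the sphere $\{v\in V:\mathrm{He}(v)=-\varepsilon\}$ lies in $\Sigma$. Rescaling $n$ retracts $\Sigma$ onto this sphere. A finite-dimensional sphere is not contractible, so this is a contradiction.

The two statements show that the smooth disc $\{\psi^{-1}(0,w):w\in W'\text{ small}\}$ lies in a submanifold of dimension $m-1-r$. Hence $\dim W'\le m-1-r$. ∎
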